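\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Global a priori estimates for KDNLS with large data in all Sobolev spaces of non-negative order}
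\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the kinetic derivative nonlinear Schr\"odinger equation (KDNLS) with the dissipative sign, on the line and on the circle.
For every $s\geq 0$ we prove that smooth solutions of any size satisfy $\sup_{t\geq 0}\|u(t)\|_{H^s}\leq C\|u(0)\|_{H^s}$, where $C$ depends on the solution only through its initial $L^2$ norm.
We also prove that the flow preserves equicontinuity in the scaling-critical space $L^2$.
This improves an estimate of Kishimoto and Tsutsumi, which requires $s>1/4$, small data and $t\leq 1$.
Finally, we show that norm inflation occurs for $-1/2<s<0$, and that for $s>0$ the constant has to depend on the $L^2$ norm.
\end{abstract}

\section{Introduction}

This article is concerned with the kinetic derivative nonlinear Schr\"odinger equation (KDNLS)
\begin{equation}\label{kdnls}
\partial_t u = i\partial_x^2u+\alpha\partial_x\big(|u|^2u\big)+\beta\partial_x\big(H(|u|^2)u\big),\qquad t>0,\quad x\in\cM,
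\end{equation}
where $\cM$ is $\R$ or $\T=\R/2\pi\Z$.
Here $H=-i\,\mathrm{sgn}(D)$, with $D=-i\partial_x$, is the Hilbert transformation, and the constants $\alpha\in\R$ and $\beta<0$ are fixed.
The space $L^2$ is critical for the scaling of \eqref{kdnls}, and smooth solutions obey the dissipation law
\begin{equation}\label{mass}
\|u(t)\|_{L^2}^2+|\beta|\int_0^t\big\||D|^{1/2}(|u|^2)\big\|_{L^2}^2\,dt'=\|u(0)\|_{L^2}^2 .
\end{equation}

The earlier results closest to ours are the following.
\begin{enumerate}
\item[(i)] On both $\R$ and $\T$, Kishimoto and Tsutsumi \cite{KT} proved the bound $\|u\|_{L^\infty([0,T];H^s)}\leq C\|u(0)\|_{H^s}$ for smooth solutions, provided that $s>1/4$, $T\leq 1$ and $\|u(0)\|_{H^s}$ is small.
\item[(ii)] On $\T$, the same authors \cite{KT22,KT-gauge} proved global well-posedness in $H^s$ for $s>1/4$. The global part rests on an $H^1$ bound for solutions of any size.
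\item[(iii)] On $\R$, they proved local well-posedness for $s>1$ \cite{KT-line}. Kishimoto and Lee \cite{KL} obtained a global $H^2$ bound and global well-posedness in $H^2$.
\end{enumerate}
Global weak solutions in $L^2$ go back to Rial \cite{R02}.
To our knowledge, no {\it a priori} estimate was known for $0<s\leq 1/4$, even for small data and short times.

Our purpose is to remove all three restrictions in (i).

\begin{theorem}\label{thm:main}
Let $\cM=\R$ or $\T$, $s\geq 0$ and $M>0$.
There is $C=C(s,M,\alpha,\beta)$ such that, for every $T>0$, every solution $u\in C([0,T];H^\infty(\cM))$ of \eqref{kdnls} with $\|u(0)\|_{L^2}^2\leq M$ satisfies
\begin{equation}\label{apriori}
\|u\|_{L^\infty([0,T];H^s)}+\big\||D|^{1/2}(|u|^2)\big\|_{L^2([0,T];H^s)}\leq C\|u(0)\|_{H^s}
\end{equation}
and, for all $N\geq 1$,
\begin{equation}\label{tail}
\sup_{0\leq t\leq T}\big\|\mathbf{1}_{|D|\geq N}u(t)\big\|_{L^2}\leq C\big\|\min\{1,\langle D\rangle/N\}^{s}u(0)\big\|_{L^2}.
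\end{equation}
\end{theorem}

For $s=0$ these bounds follow from \eqref{mass}.
The new information at the critical regularity is \eqref{tail} with $s>0$: if a set of data is bounded and equicontinuous in $L^2$, then so is the union of the forward orbits.
This gives solutions which are strongly continuous in time and keep the regularity of their data.

\begin{corollary}\label{cor:weak}
Let $s\geq 0$ and $u_0\in H^s(\cM)$.
Then \eqref{kdnls} has a distributional solution $u\in C([0,\infty);H^s)\cap L^4_{\rm loc}([0,\infty);L^4)$ with $u(0)=u_0$ which satisfies \eqref{apriori} for all $T>0$.
\end{corollary}

The threshold $s=0$ cannot be lowered, and the dependence on $M$ is necessary.

\begin{theorem}\label{thm:sharp}
Let $\cM=\R$ or $\T$, $s>-1/2$, $s\neq 0$ and $0<\varepsilon<1$.
There are $T\in(0,\varepsilon]$ and a non-zero solution $u\in C([0,T];H^\infty(\cM))$ of \eqref{kdnls} such that
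\begin{enumerate}
\item[(i)] $\|u(0)\|_{H^s}\leq\varepsilon$ and $\|u(T)\|_{H^s}\geq\varepsilon^{-1}$, if $s<0$;
\item[(ii)] $\|u(T)\|_{H^s}\geq\varepsilon^{-1}\|u(0)\|_{H^s}$, if $s>0$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} starts from an observation in \cite{KT}.
If $\xi a(\xi)$ is increasing, the time derivative of $\int a|\hat u|^2$ is the sum of a non-positive square and a quadrilinear form whose symbol vanishes on the resonant set.
The latter can be removed by a correction term, as in \cite{CKSTT,KoT}.
In \cite{KT} the square is discarded, and the sextic remainder is bounded by short-time Strichartz estimates, which need $s>1/4$.

We use the fact that this splitting is not unique: the square may be replaced by any positive form whose symbol has the same values on the resonant set.
We choose a form which controls a whole family of bilinear expressions in $L^2_t\dot H^{1/2}_x$.
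The bilinear estimates then come from the dissipation, and so they are global in time even on $\T$.
In the remainder, we keep the factor $\alpha|u|^2+\beta H(|u|^2)$ intact and measure it in $L^2_t\dot H^{1/2}_x$.
By \eqref{mass}, this norm is small on each of a bounded number of time intervals, and this takes the place of the smallness of the data.

Deriving bilinear estimates from quadrilinear functionals is in the spirit of Planchon and Vega \cite{PV} and Ifrim and Tataru \cite{IT}, and we close the argument with Tao's frequency envelopes \cite{Tao}.
The proof of Theorem~\ref{thm:sharp} combines the small dispersion method of Christ, Colliander and Tao \cite{CCT} with the idea of large Lagrangian deformation due to Bourgain and Li \cite{BL}.

\begin{remark}
(i) We do not prove uniqueness or continuous dependence for the solutions in Corollary~\ref{cor:weak}, and we do not treat $s\leq-1/2$.
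The periodic solutions of \cite{KT-gauge} are smooth for $t>0$, so they satisfy \eqref{apriori}: apply the theorem on $[t_0,T]$ and let $t_0\to 0$.

(ii) For the derivative NLS ($\beta=0$), low regularity bounds and equicontinuity have been obtained from complete integrability; see \cite{KS,KNV,HKV}.
We use no such structure, but our constants are not uniform as $\beta\to0$.

(iii) The $L^2_t\dot H^{1/2}_x$ norm of $|u|^2$ is the one in the bilinear estimate of Ozawa and Tsutsumi \cite{OT}.
It is also the basis of Hadama's small-data $L^2(\R)$ theory \cite{Had} for the intermediate NLS, an equation without the transport term $(\alpha|u|^2+\beta H(|u|^2))\partial_xu$.
\end{remark}

The article is organized as follows.
In Section~\ref{sec:2} we introduce the quantities to be controlled, and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:weak} from two propositions.
Section~\ref{sec:3} contains an estimate for non-resonant quadrilinear forms, from which we derive the two propositions in Section~\ref{sec:4}.
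Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:5}.

\section{Control quantities, fixed-time estimates}\label{sec:2}

\subsection{Definition of the control quantities}

Since we shall rescale, we work on $\cM_L:=\R/2\pi L\Z$ for $0<L<\infty$ and on $\cM_\infty:=\R$, with $1/\infty=0$.
Let $\hat f(\xi)=\int_{\cM_L}fe^{-ix\xi}\,dx$.
Integrals in frequency variables are taken with respect to $(2\pi L)^{-1}$ times the counting measure on $L^{-1}\Z$, or $(2\pi)^{-1}$ times the Lebesgue measure.
Thus $\|f\|_{L^2}=\|\hat f\|_{L^2}$ and $\widehat{fg}=\hat f*\hat g$.
Implicit constants may depend on $\alpha,\beta$, but never on $L$ or on the time interval.

The letters $N,K$ denote elements of $2^{\Z}$.
Fix an even $\chi\in C_0^\infty(\R)$ with $\mathbf 1_{[-1,1]}\leq\chi\leq\mathbf 1_{[-2,2]}$, and put $\psi(\xi)=\chi(\xi)-\chi(2\xi)$, $P_{\leq N}=\chi(D/N)$, $P_N=\psi(D/N)$.
Fix also a smooth, real, even function $\gamma$ such that
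\[ \gamma=0\ \text{ on }[0,\tfrac12],\qquad \gamma=1\ \text{ on }[1,\infty),\qquad \int_0^1\gamma(\lambda)^2\,d\lambda=1 . \]

Let $u\in C([0,T];H^\infty(\cM_L))$ solve \eqref{kdnls}. We write
\[ m=\|u(0)\|_{L^2}^2\leq M,\qquad \rho=|u|^2,\qquad V=V[u]=\alpha\rho+\beta H\rho,\qquad r(t)=\|\rho(t)\|_{\dot H^{1/2}} . \]
The equation reads $\partial_tu=i\partial_x^2u+\partial_x(Vu)$, where $V$ is real and $|\hat V|\lesssim|\hat\rho|$.
Omitting the time variable, we set
\begin{gather*}
W_k(\xi)=\hat u(\xi)\overline{\hat u(\xi-k)},\qquad W_k[\phi]=\int\phi(\xi)W_k(\xi)\,d\xi=\mathcal F\big[\bar u\,\phi(D)u\big](k),\\
\cQ_{k,k'}[\mu]=\iint\mu(\xi,\xi')W_k(\xi)\overline{W_{k'}(\xi')}\,d\xi\,d\xi' .
\end{gather*}
Note that $W_k[1]=\hat\rho(k)$ and $\|W_k\|_{L^1}\leq m$.

Our symbols will be smooth at $\xi=\infty$.
Let
\[ e_n(\xi)=\Big(\frac{1+i\xi}{1-i\xi}\Big)^n,\qquad n\in\Z . \]
We identify $\bS:=\R\cup\{\infty\}$ with the unit circle through $e_1$, and define $C^j(\bS)$ and $H^j(\bS)$ accordingly.
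Then $\{e_n\}$ is the Fourier basis, and translations and dilations of $\R$ are smooth flows on $\bS$ fixing $\infty$.
Let $\kappa_n=\kappa_0\langle n\rangle^{-12}$, normalized by $\sum_n\kappa_n=1$, and
\[ \|f\|_{(N)}^2=\sum_{n}\kappa_n\Big|\int e_n(\xi/N)f(\xi)\,d\xi\Big|^2,\qquad \cK(\xi,\xi')=\sum_n\kappa_ne_n(\xi)\overline{e_n(\xi')} . \]
Up to a constant factor, $\|f\|_{(1)}$ is the $H^{-6}(\bS)$ norm of the measure $f\,d\xi$.
The kernel $\cK$ belongs to $C^{10}(\bS\times\bS)$ and equals $1$ on the diagonal.

\begin{definition}
Let $R\geq64$ be dyadic and let $p>2$; both will be chosen later. Put
\[ B_N(k)=\|W_k\|_{(N)},\qquad A_N(k)^2=\int_0^1\Big\|\gamma\Big(\frac{\cdot-\lambda k}{N}\Big)W_k\Big\|_{(N)}^2\,d\lambda, \]
and define non-negative functions of time by
\begin{align*}
c_N^2&=\int_{|\xi|\geq N}|\hat u|^2\,d\xi,\qquad\qquad z_N^2=\int_{|k|\leq 8N}|k|B_N(k)^2\,dk,\\
d_N^2&=\int_{|k|\leq 8N}|k|A_N(k)^2\,dk+\int_{|k|\geq RN}|k||\hat\rho(k)|^2\,dk,\\
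g_N^2&=\int_{\cM_L}\int_{\R}\frac{N^2}{1+N^2h^2}\,|P_Nu(x)|^2|P_{\leq N/8}u(x-h)|^2\,dh\,dx .
\end{align*}
For an interval $I=[t_0,t_1]\subset[0,T]$, let $\delta=\|r\|_{L^2(I)}$, $Z_N=\|z_N\|_{L^2(I)}$ and
\[ y_N^2=\sup_Ic_N^2+\int_I(d_N^2+g_N^2)\,dt,\qquad Y_N^2=\sum_K\min\Big\{\Big(\frac KN\Big)^p,\frac NK\Big\}\,y_K^2 . \]
\end{definition}

Here $d_N^2$ will be the dissipation rate of the mass above frequency $N$, and $g_N$ measures high-low interactions.
The rescaled function $N^{-1/2}u(t/N^2,x/N)$ solves \eqref{kdnls} on $\cM_{NL}$ and has the same $m$.
Its quantities $\delta,Z_K,y_K,Y_K$ on $N^2I$ equal the quantities $\delta,Z_{NK},y_{NK},Y_{NK}$ of $u$ on $I$.
We may therefore prove each estimate at frequency $1$, at the price of replacing $L$ by $NL$.

\begin{lemma}\label{lem:basic}
The following hold with absolute constants.
\begin{enumerate}
\item[(i)] $B_N(k)\sim B_{2N}(k)$, and hence $z_N\lesssim z_{2N}$.
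\item[(ii)] Let $|k|\leq8N$, and let $\phi\in H^6(\bS)$ be such that $\phi(\xi/N)=0$ whenever $\max\{|\xi|,|\xi-k|\}<2N$. Then
\[ |W_k[\phi(\cdot/N)]|\lesssim\|\phi\|_{H^6(\bS)}A_N(k). \]
In particular, $B_N(k)\lesssim A_N(k)$ for $4N\leq|k|\leq8N$.
\item[(iii)] $d_N+g_N\lesssim z_N+r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $N=1$. Part (i) holds because a dilation is a diffeomorphism of $\bS$.

(ii) Let $\gamma_\lambda=\gamma(\cdot-\lambda k)$ and
\begin{equation}\label{def:q}
q(k,\xi)=\int_0^1\gamma(\xi-\lambda k)^2\,d\lambda .
\end{equation}
If $\max\{|\xi|,|\xi-k|\}\geq2$, at least a third of the segment from $\xi-k$ to $\xi$ lies outside $[-1,1]$, so $q\geq1/3$.
Choose $\iota\in C^\infty(\R)$ with $\iota(x)=1/x$ for $x\geq1/3$. Then
\[ W_k[\phi]=\int_0^1\int\big(\phi\,\iota(q)\gamma_\lambda\big)\,\gamma_\lambda W_k\,d\xi\,d\lambda . \]
The functions $\iota(q)\gamma_\lambda$ equal $1$ for $|\xi|\geq9$ and are bounded in $C^6(\bS)$, which gives the estimate.
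For $|k|\geq4$ the condition on $\phi$ is void.

(iii) The $\gamma_\lambda$ are bounded in $C^6(\bS)$ for $|k|\leq8$, so $A_1\lesssim B_1$ there, and $d_1\lesssim z_1+r$.
Since $\int_\R e^{-ikh}(1+h^2)^{-1}dh=\pi e^{-|k|}$, the Plancherel theorem gives
\begin{equation}\label{id:g}
g_1^2=\pi\big\|P_1u\,\overline{P_{\leq1/8}u}\big\|_{L^2}^2+\pi\int(e^{-|k|}-1)\,\cQ_{k,k}[F_g(k)]\,dk,
\end{equation}
where $F_g(k,\xi,\xi')=\psi(\xi)\psi(\xi-k)\chi(8\xi')\chi(8(\xi'-k))$.
This symbol vanishes for $|k|\geq1/2$, so the second term is $O(z_1^2)$.
The product in the first term has Fourier transform $W_k[\psi\,\chi(8(\cdot-k))]$, and hence
\begin{equation}\label{est:g1}
\big\|P_1u\,\overline{P_{\leq1/8}u}\big\|_{L^2}^2\lesssim\int_{1/4\leq|k|\leq4}B_1(k)^2\,dk\lesssim z_1^2 .
\end{equation}
This proves (iii).
\end{proof}

\subsection{Proof of the main theorem}

In this subsection $L=1$ or $\infty$.
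The next two propositions will be proved in Section~\ref{sec:4}.

\begin{proposition}\label{prop:Z}
If $NL\geq1$, then $Z_N^2\lesssim_M\delta^2+m\delta+m^2/(NL)$.
\end{proposition}

\begin{proposition}\label{prop:energy}
There is $C_0$, depending only on $\alpha,\beta$, with the following property.
For any $R,p,M$ and $\varepsilon>0$ there exist $\delta_0>0$ and $N_0\geq1$ such that, if $\delta\leq\delta_0$ and $N\geq N_0$, then
\begin{equation}\label{est:energy}
y_N^2\leq C_0\,c_{N/32}(t_0)^2+C_0\sum_{K\geq RN/64}\frac NK\,y_K^2+\varepsilon Y_N^2 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{mass} we may assume $s>0$ and $m>0$.
For $\sigma>0$ put
\[ \cE_N=\big\|\min\{1,\langle D\rangle/N\}^\sigma u(0)\big\|_{L^2}. \]
Then $c_N(0)\leq\cE_N$, $\cE_{2N}\leq\cE_N\leq2^\sigma\cE_{2N}$ and $\cE_N^2\geq m\min\{1,N^{-2\sigma}\}$.
Fix $R$ with $128C_0/R\leq1/4$.
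Let $\delta_0,N_0$ be given by Proposition~\ref{prop:energy} with $p=2\sigma+2$ and $\varepsilon=1/12$.
In this proof constants may depend on $\sigma$ and $M$.

Consider an interval $I$ with $\delta\leq\delta_0$, and suppose that $c_N(t_0)\leq\Gamma\cE_N$ for all $N$, where $\Gamma\geq1$.
By \eqref{mass} we have $\delta^2\lesssim m$, so Proposition~\ref{prop:Z} gives $Z_N^2\lesssim m$ when $NL\geq1$.
On $\T$ this extends to $N<1$, since $z_N=0$ for $N<1/8$ and $z_N\lesssim z_1$ for $1/8\leq N<1$.
Lemma~\ref{lem:basic}~(iii) now yields
\[ y_N^2\lesssim m\lesssim\cE_N^2\qquad(N<N_0). \]
As $u$ is smooth, $y_N$ decays faster than any power of $N$ as $N\to\infty$.
Hence $\mathcal Y:=\sup_Ny_N^2/\cE_N^2$ is finite.
Our choice of $p$ gives $Y_N^2\leq3\mathcal Y\cE_N^2$, and \eqref{est:energy} implies
\[ y_N^2\leq\big(2^{10\sigma}C_0\Gamma^2+\tfrac14\mathcal Y+\tfrac14\mathcal Y\big)\cE_N^2\qquad(N\geq N_0). \]
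Thus $\mathcal Y\lesssim\Gamma^2$. In particular, $c_N(t_1)\lesssim\Gamma\cE_N$ for all $N$.

By \eqref{mass}, we can divide $[0,T]$ into at most $1+M/(|\beta|\delta_0^2)$ intervals with $\delta\leq\delta_0$.
Applying the above to each of them in turn, we obtain
\[ \sup_{[0,T]}c_N^2+\int_0^Td_N^2\,dt\lesssim\cE_N^2\qquad\text{for all }N. \]
With $\sigma=s$ this gives \eqref{tail}.
With $\sigma=s+1$, it shows that the square of the left-hand side of \eqref{apriori} is at most a constant times $m+\sum_{N\geq1}N^{2s}\cE_N^2\lesssim\|u(0)\|_{H^s}^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Data in $H^\infty(\cM)$ give rise to global smooth solutions \cite{KT-gauge,KL}.
Let $u_n$ be the solution with data $P_{\leq2^n}u_0$.
By \eqref{tail} with exponent $s+1$, we have $\|\mathbf 1_{|D|\geq N}u_n(t)\|_{H^s}\to0$ as $N\to\infty$, uniformly in $n$ and $t$.
By \eqref{mass} and \eqref{est:L4} below, $u_n$ is bounded in $L^4([0,T]\times\cM)$ for each $T$, so $\partial_tu_n$ is bounded in $L^{4/3}([0,T];H^{-2})$.
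These two facts show that the maps $u_n:[0,T]\to H^s$ are equicontinuous, and that a subsequence converges in $C([0,T];L^2_{\rm loc})$ for every $T$.
The limit $u$ inherits the modulus of continuity, the $L^4$ bound and \eqref{apriori}.
Moreover $|u_n|^2\to|u|^2$, and hence $V[u_n]\to V[u]$, weakly in $L^2([0,T]\times\cM)$.
Therefore $V[u_n]u_n\to V[u]u$ in the sense of distributions.
\end{proof}

\subsection{Fixed-time estimates}

From here to the end of Section~\ref{sec:3} we assume $L\geq1$, allow constants to depend on $R$, and abbreviate
\[ B=B_1,\qquad B^\flat(k)^2=\sum_n\langle n\rangle^{-4}|W_k[e_n]|^2,\qquad c=c_{2^{-8}},\qquad\zeta=r+z_R . \]
We have $B\lesssim B^\flat\lesssim\|W_k\|_{L^1}\leq m$, and $\int_{|k|\leq3R}|k|B^2\,dk\lesssim\zeta^2$ by Lemma~\ref{lem:basic}~(i).
Expanding $\mu$ in a double Fourier series and using the Schwarz inequality, we get
\begin{equation}\label{est:pair}
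|\cQ_{k,k'}[\mu]|\lesssim\|\mu\|_{C^8(\bS\times\bS)}\min\big\{B^\flat(k)B(k'),\,B(k)B^\flat(k')\big\}.
\end{equation}
For $0<\theta<1$, the integral of $|k|^{-\theta/(2-\theta)}$ over $0<|k|\leq3R$ is bounded uniformly in $L$. The H\"older inequality therefore gives
\begin{equation}\label{est:holder}
\int_{0<|k|\leq3R}|f|^\theta\,dk\lesssim_\theta\Big(\int_{|k|\leq3R}|k||f|^2\,dk\Big)^{\theta/2}.
\end{equation}

\begin{lemma}
At each time we have
\begin{gather}
\int B^\flat(k)^2\,dk\lesssim\|u\|_{L^4}^4\lesssim m\Big(r+\frac mL\Big),\label{est:L4}\\
\int_{|k|\geq1/32}\langle k\rangle^{-1}B^\flat(k)^2\,dk\lesssim c^2\|u\|_{L^4}^2,\label{est:high}\\
\|u\|_{L^4}\int_{0<|k|\leq3R}B(k)\,dk\lesssim m^{1/2}\zeta .\label{est:L1}
\end{gather}
\end{lemma}

\begin{proof}
The function $e_n-(-1)^n$ has $H^1(\R)$ norm $O(\langle n\rangle)$, so its inverse Fourier transform has $L^1(\R)$ norm $O(\langle n\rangle)$.
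Thus $e_n(D)$ has norm $O(\langle n\rangle)$ on every Lebesgue space over $\cM_L$.
This and the Plancherel theorem give the first inequality in \eqref{est:L4}.
For the second, split $\int|\hat\rho|^2dk$ into the parts $k=0$, $0<|k|\leq\lambda$ and $|k|>\lambda$.
This gives $\|u\|_{L^4}^4\lesssim m^2/L+\lambda m^2+r^2/\lambda$, and we optimize in $\lambda$.

Next let $u_{\rm lo}=P_{\leq2^{-8}}u$ and $u_{\rm hi}=u-u_{\rm lo}$, so that $\|u_{\rm hi}\|_{L^2}\leq c$.
For $|k|\geq1/32$, $W_k[e_n]$ is the Fourier transform of $\bar u\,e_n(D)u_{\rm hi}+\bar u_{\rm hi}\,e_n(D)u_{\rm lo}$.
The $L^{4/3}$ norm of this function is $O(\langle n\rangle c\|u\|_{L^4})$.
Now \eqref{est:high} follows from $L^{4/3}\hookrightarrow H^{-1/2}$.

Finally, the integral in \eqref{est:L1} is $O(m^{1/4}\zeta^{3/4})$ by \eqref{est:holder} and $B\lesssim m$.
If $L<\infty$, it is also $O(\zeta\log^{1/2}(2+L))$ by the Schwarz inequality.
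We use these two bounds for the two terms in $\|u\|_{L^4}\lesssim(mr)^{1/4}+m^{1/2}L^{-1/4}$, respectively.
\end{proof}

\section{Quadrilinear estimate for non-resonant symbols}\label{sec:3}

The following estimate is the core of the argument.

\begin{proposition}\label{prop:quad}
Let $L\geq1$, and let $\omega:\R\to\mathbb C$ be Lipschitz with $\omega(0)=0$.
Let $F(k,\xi,\xi')\in C^{10}(\R\times\bS\times\bS)$ vanish for $|k|\geq R$ and for $\xi=\xi'$. Put
\[ \cN(t)=\int\omega(k)\,\cQ_{k,k}[F(k)]\,dk,\qquad \cZ=\delta+Z_R . \]
\begin{enumerate}
\item[(i)] We have $\big|\int_I\cN\,dt\big|\lesssim m(\delta+m/L+\delta\cZ)$.
\item[(ii)] If in addition $F=0$ whenever $\max\{|k|,|\xi|\}\leq1/4$, and $\cZ\leq1$, then
\[ \Big|\int_I\cN\,dt\Big|\lesssim\big(\cZ^{1/2}+L^{-1/2}\big)Y_1^2 . \]
\end{enumerate}
The constants depend on $\omega,F,R$, and in {\rm(ii)} also on $p,M$.
\end{proposition}

\subsection{Construction of the correction term}

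Let $\tau(k)=\omega(k)/k$ for $k\neq0$, and $\tau(0)=0$. This is a bounded function. Define
\[ b(k,\xi,\xi')=\frac{F(k,\xi,\xi')}{-2i(\xi-\xi')}=-\frac{(1+e_1(\xi))(1+e_1(\xi'))}{4}\cdot\frac{F(k,\xi,\xi')}{e_1(\xi)-e_1(\xi')}, \]
and $b_1=\xi b$, $b_2=\xi'b$.
Since $F$ vanishes on the diagonal and $\xi(1+e_1(\xi))=i(1-e_1(\xi))$, the functions $b,b_1,b_2$ belong to $C^9(\R\times\bS\times\bS)$.
Both $b$ and $b_2$ vanish at $\xi=\infty$.
The correction term is
\[ \Lambda(t)=\int\tau(k)\,\cQ_{k,k}[b(k)]\,dk . \]

As $V$ is real, the equation gives
\begin{equation}\label{eq:W}
\begin{aligned}
\partial_tW_k(\xi)={}&-i(2k\xi-k^2)W_k(\xi)\\
&+i\int\hat V(\ell)\big[\xi W_{k-\ell}(\xi-\ell)-(\xi-k)W_{k-\ell}(\xi)\big]\,d\ell .
\end{aligned}
\end{equation}
The linear part multiplies $W_k(\xi)\overline{W_k(\xi')}$ by $-2ik(\xi-\xi')$, so it contributes exactly $\cN$ to $\Lambda'$.
In the nonlinear part we shift the variables so that the product $W_k(\xi)\overline{W_{k'}(\xi')}$ appears.
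Writing $\ell=k'-k$ from now on, we obtain
\begin{equation}\label{eq:Lambda}
\Lambda'=\cN+\cR,\qquad\cR=i\iint\hat V(\ell)\,\cQ_{k,k'}[\mu]\,dk\,dk',
\end{equation}
where
\begin{equation}\label{def:mu}
\begin{aligned}
\mu={}&\tau(k')\big[b_1(k',\xi+\ell,\xi')-b_1(k',\xi,\xi')\big]+\omega(k')b(k',\xi,\xi')\\
&-\tau(k)\big[b_2(k,\xi,\xi'-\ell)-b_2(k,\xi,\xi')\big]-\omega(k)b(k,\xi,\xi').
\end{aligned}
\end{equation}
The first line comes from differentiating $W$, and the second from $\overline W$.
All integrals converge absolutely because $u(t)\in H^\infty$.

If $|\ell|\leq2R$, then $\mu=0$ unless $|k|,|k'|\leq3R$, and
\begin{equation}\label{est:mu}
\|\mu\|_{C^8(\bS\times\bS)}\lesssim|\ell|,\qquad|\mu|\lesssim|\ell|\langle\xi\rangle^{-1}.
\end{equation}
The first bound holds because translation is a smooth flow on $\bS$ and $k\mapsto\omega(k)b(k)$ is Lipschitz with values in $C^8$.
The second follows from the first, since $\mu$ vanishes at $\xi=\infty$.
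No continuity of $\tau$ is needed here, which is why the Hilbert transformation causes no loss.

For large data $\Lambda$ need not be small at the endpoints of $I$, so we average over them.
Let $I_\partial$ be the set of $t\in I$ within distance $1$ of an endpoint.
If $|I|>2$, we integrate \eqref{eq:Lambda} over $[t_0+\lambda,t_1-\lambda]$ and then over $0<\lambda<1$. This gives
\begin{equation}\label{est:average}
\Big|\int_I\cN\,dt\Big|\leq\int_{I_\partial}\big(|\cN|+|\Lambda|\big)\,dt+\int_I|\cR|\,dt,
\end{equation}
which is trivially true if $|I|\leq2$ as well.

By \eqref{est:pair} and \eqref{est:L4}, we have $|\cN|+|\Lambda|\lesssim m(r+m/L)$.
Since $|I_\partial|\leq2$, the first term in \eqref{est:average} is acceptable for (i).

Under the hypothesis of (ii), if $|k|\leq1/16$ then $F(k)$ and $b(k)$ are supported in $|\xi|\geq1/4$.
On this set $W_k$ has $L^1$ norm at most $c^2$, so $|\cQ_{k,k}[F(k)]|+|\cQ_{k,k}[b(k)]|\lesssim c^2B(k)$.
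The frequency $k=0$ does not contribute.
Using \eqref{est:holder} for $0<|k|\leq1/16$, and \eqref{est:pair}, \eqref{est:high}, \eqref{est:L4} for $|k|>1/16$, we find
\[ |\cN|+|\Lambda|\lesssim c^2\big(\zeta^{1/2}+\|u\|_{L^4}^2\big)\lesssim c^2\big(\zeta^{1/2}+L^{-1/2}\big). \]
As $\sup_Ic\lesssim Y_1$, the first term in \eqref{est:average} is also acceptable for (ii).

\subsection{Estimate on the sextic term}

Put
\[ \cD(t)^2=\sum_K\min\{K^p,K^{-1}\}(d_K^2+g_K^2), \]
so that $\|\cD\|_{L^2(I)}\leq Y_1$.
The definition of $d_K$ and Lemma~\ref{lem:basic}~(i),~(ii) imply
\begin{equation}\label{est:D}
\int\min\{1,|k|^p\}|k||\hat\rho(k)|^2\,dk+\int_{1/32\leq|k|\leq3R}B(k)^2\,dk\lesssim\cD^2 .
\end{equation}
In view of \eqref{est:average}, Proposition~\ref{prop:quad} follows by integrating the next lemma over $I$.

\begin{lemma}
At each time, $|\cR|\lesssim mr\zeta$.
If $F=0$ for $\max\{|k|,|\xi|\}\leq1/4$, then also
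\begin{equation}\label{est:R}
|\cR|\lesssim_{p,M}c\zeta\cD+c^2\zeta^2+L^{-1}\cD^2 .
\end{equation}
\end{lemma}

\begin{proof}
We divide the $(k,k')$-plane into four regions.

\medskip\noindent
\textbf{Case (I)} $|\ell|>2R$.

We estimate the terms of \eqref{def:mu} one by one.
Those in the first line vanish unless $0<|k'|<R$, and then $|k|>R$ and $|k|\sim|\ell|$.
For the term containing $b_1(k',\xi+\ell,\xi')$, substitute $\eta=\xi-k$.
The symbol becomes $b_1(k',\eta+k',\xi')$, which is bounded in $C^8$, and $W_k(\xi)=\overline{W_{-k}(\eta)}$.
As in \eqref{est:pair}, the first line therefore contributes $O\big((B^\flat(k)+B^\flat(-k))B(k')\big)$ to $\cQ_{k,k'}[\mu]$.
The second line is the same with $k$ and $k'$ exchanged.
By the Schwarz inequality in $k$, \eqref{est:high} and \eqref{est:L1}, the contribution of this region to $\cR$ is at most a constant times
\begin{equation}\label{est:caseI}
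\big\||\ell|^{1/2}\hat\rho\big\|_{L^2(|\ell|\geq1/32)}\;c\,\|u\|_{L^4}\int_{0<|k'|\leq3R}B(k')\,dk'\lesssim\big\||\ell|^{1/2}\hat\rho\big\|_{L^2(|\ell|\geq1/32)}\;c\,m^{1/2}\zeta .
\end{equation}
This is $O(mr\zeta)$, and it is also $O(c\zeta\cD)$ by \eqref{est:D}.

\medskip
In the remaining cases $|\ell|\leq2R$ and $|k|,|k'|\leq3R$, so \eqref{est:mu} applies.
We can already finish the proof of the first claim.
If $|k|\geq|k'|$, then $|\ell|\leq2|k|$, and \eqref{est:pair} gives $|\cQ_{k,k'}[\mu]|\lesssim m|\ell|^{1/2}|k|^{1/2}B(k)$.
The Schwarz inequality in $k$, followed by integration in $k'$, gives $O(mr\zeta)$.
The part $|k|<|k'|$ is symmetric.
We turn to \eqref{est:R}.

\medskip\noindent
\textbf{Case (II)} $|k|,|k'|\geq1/32$.

Here $\|W_{k'}\|_{L^1}\leq2m^{1/2}c$, so $|\cQ_{k,k'}[\mu]|\lesssim|\ell|\,cB(k)$.
By \eqref{est:D}, the contribution is $O(cr\cD)$.

\medskip\noindent
\textbf{Case (III)} $|k'|<1/32$ and $|k|>1/16$, or the same with $k,k'$ exchanged.

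The two situations are treated alike, and we consider the first.
We have $|\ell|\geq1/32$ and $|\cQ_{k,k'}[\mu]|\lesssim B^\flat(k)B(k')$, so the part $k'\neq0$ is bounded by \eqref{est:caseI}.
If $L<\infty$, the part $k'=0$ is bounded, using \eqref{est:pair} and \eqref{est:D}, by a constant times
\[ \frac mL\int_{1/16\leq|k|\leq3R}|\hat\rho(k)|B(k)\,dk\lesssim L^{-1}\cD^2 . \]

\medskip\noindent
\textbf{Case (IV)} $|k|,|k'|\leq1/16$.

Now $|\ell|\leq1/8$, and the hypothesis on $F$ shows that $\mu=0$ for $|\xi|\leq1/8$.
We have $\int_{|\xi|\geq1/8}|W_k|\,d\xi\leq c^2$.
Integrating first in $\xi'$, or first in $\xi$ with the help of Lemma~\ref{lem:basic}~(ii), we obtain
\begin{equation}\label{est:two}
|\cQ_{k,k'}[\mu]|\lesssim|\ell|\min\big\{c^2B(k'),\,mA_{1/16}(k)\big\}.
\end{equation}

(IVa) $k\neq0$ and $k'\neq0$.
Let $\theta=1/p<1/2$.
By \eqref{est:two},
\[ |\cQ_{k,k'}[\mu]|\lesssim|\ell|\,c^{2-2\theta}B(k')^{1-\theta}A_{1/16}(k)^\theta. \]
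Since $|\ell|^2=|\ell|^{1-\theta}|\ell|^{(1+p)\theta}$, the H\"older inequality and \eqref{est:D} give $\|\ell\hat\rho\|_{L^2(|\ell|\leq1)}\lesssim r^{1-\theta}\cD^\theta$.
By the Schwarz inequality in $k$ and two applications of \eqref{est:holder}, the contribution is at most a constant times
\begin{align*}
&c^{2-2\theta}\,r^{1-\theta}\cD^\theta\Big(\int_{0<|k|\leq1/16}A_{1/16}^{2\theta}\,dk\Big)^{1/2}\int_{0<|k'|\leq1/16}B^{1-\theta}\,dk'\\
&\qquad\lesssim(c\zeta)^{2-2\theta}\cD^{2\theta}\leq c^2\zeta^2+c\zeta\cD .
\end{align*}

This completes the proof for $L=\infty$. For $L<\infty$, the zero modes remain.

(IVb) $k=0$.
By \eqref{est:two}, the contribution is at most a constant times
\[ c^2\int_{|k'|\leq1/16}|k'||\hat\rho(k')|B(k')\,dk'\lesssim c^2\zeta^2. \]

(IVc) $k'=0$.
The part $|\xi'|\geq2^{-8}$ of $\cQ_{k,0}[\mu]$ is $O(|k|c^2B(k))$, and it is handled as in (IVb).
For the other part, put
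\[ m_0=\int_{|\xi'|<2^{-8}}|\hat u|^2\,d\xi',\qquad\tilde c^{\,2}=\int_{|\xi|\geq1/16}\frac{|\hat u|^2}{\langle\xi\rangle}\,d\xi\lesssim\sum_{K\geq1/16}K^{-1}\|P_Ku\|_{L^2}^2 . \]
By the second bound in \eqref{est:mu}, this part is $O(|k|m_0\tilde c^{\,2})$, so it contributes $O(rL^{-1}m_0\tilde c^{\,2})$ to $\cR$.
Restricting the integral which defines $g_K$ to $0\leq h\leq2\pi L$, we see that
\[ g_K^2\gtrsim L^{-2}m_0\|P_Ku\|_{L^2}^2\qquad(K\geq1/16). \]
Hence $L^{-1}m_0^{1/2}\tilde c\lesssim\cD$.
Since also $m_0^{1/2}\tilde c\lesssim c$, the contribution is $O(cr\cD)$.
\end{proof}

\section{Energy estimate}\label{sec:4}

We now apply Proposition~\ref{prop:quad} to three different symbols.

\subsection{The uniform bilinear bound}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
The statement does not involve $R$, and we take $R=64$.
Let $\omega(k)=|k|$ and $F=\chi(k/8)(\cK(\xi,\xi')-1)$. Then
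\[ z_1^2\leq\int\chi(k/8)|k|B_1(k)^2\,dk=\int\chi(k/8)|k||\hat\rho(k)|^2\,dk+\cN\leq r^2+\cN . \]
By Proposition~\ref{prop:quad}~(i) and rescaling, we have for all $K\geq N$
\[ Z_K^2\lesssim\delta^2+m\Big(\delta+\frac m{NL}+\delta^2+\delta Z_{RK}\Big). \]
The supremum $Z^*=\sup_{K\geq N}Z_K$ is finite, because $B_K(k)\leq\|W_k\|_{L^1}$ and $u$ is smooth.
We take this supremum and absorb $m\delta Z^*$ by Young's inequality.
\end{proof}

\subsection{Dissipation of the high-frequency mass}

Let $G(\xi)=\int_0^\xi\gamma(\lambda)^2\,d\lambda$ and
\[ E(t)=\int\frac{G(\xi)}{\xi}|\hat u(t,\xi)|^2\,d\xi . \]
Since $G=0$ for $|\xi|\leq1/2$ and $G(\xi)=\xi$ for $|\xi|\geq1$, we have $c_1^2\leq E\leq2c_{1/2}^2$.
The function $q$ in \eqref{def:q} is the divided difference $(G(\xi)-G(\xi-k))/k$, as in \cite{KT}.

\begin{lemma}\label{lem:E}
There is a form $\cN_E$, whose $\omega$ and $F$ satisfy all the conditions of Proposition~\ref{prop:quad}~(ii), such that
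\[ E'+\frac{|\beta|}{2}d_1^2\leq C\sum_{K\geq R/4}K^{-1}g_K^2+\mathrm{Re}\,\cN_E . \]
The constant $C$ depends only on $\alpha,\beta$; in particular, it is independent of $R$.
\end{lemma}

\begin{proof}
Let $\omega(k)=\beta|k|-i\alpha k$, so that $-ik\hat V(-k)=\omega(k)\overline{\hat\rho(k)}$.
From \eqref{eq:W} for $W_0=|\hat u|^2$ we get
\begin{equation}\label{eq:E}
E'=i\iint\hat V(-k)\big[G(\xi-k)-G(\xi)\big]W_k(\xi)\,d\xi\,dk=\int\omega(k)W_k[q(k,\cdot)]\,\overline{\hat\rho(k)}\,dk .
\end{equation}
We split the last integral using $\chi_R(k)=\chi(2k/R)$.

For the part with $\chi_R$, let $\cN_E$ be the form associated with $\omega$ and
\[ F(k,\xi,\xi')=\chi_R(k)\Big[q(k,\xi)-\cK(\xi,\xi')\int_0^1\gamma(\xi-\lambda k)\gamma(\xi'-\lambda k)\,d\lambda\Big]. \]
This symbol is in $C^{10}(\R\times\bS\times\bS)$, since $\gamma=1$ near infinity.
It vanishes for $|k|\geq R$, for $\xi=\xi'$, and for $\max\{|k|,|\xi|\}\leq1/4$.
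By the definition of $A_1$, this part of \eqref{eq:E} equals $\int\chi_R\,\omega A_1^2\,dk+\cN_E$.
Its real part is at most
\[ \beta\int_{|k|\leq8}|k|A_1(k)^2\,dk+\mathrm{Re}\,\cN_E . \]

For the part with $1-\chi_R$, let $G_0(\xi)=\xi-G(\xi)$, which is smooth and supported in $[-1,1]$, and let $f=G_0(D)u$. Then
\[ W_k[q(k,\cdot)]=\hat\rho(k)-k^{-1}\mathcal F[f\bar u-u\bar f](k). \]
By Young's inequality, the real part of this portion of \eqref{eq:E} is at most
\[ \frac\beta2\int(1-\chi_R)|k||\hat\rho|^2\,dk+C\int_{|k|\geq R/2}|k|^{-1}\big|\mathcal F[u\bar f](k)\big|^2\,dk . \]
On the set $K'\leq|k|\leq2K'$, with dyadic $K'\geq R/2$, we may replace $u$ in the product $u\bar f$ by $\sum_{K'/2\leq K\leq4K'}P_Ku$.
Thus the last integral is at most $C\sum_{K\geq R/4}K^{-1}\|\bar fP_Ku\|_{L^2}^2$.
For these $K$ we have $f=G_0(D)P_{\leq K/8}u$.
The kernel of $G_0(D)$ decays rapidly, so
\[ |f(x)|^2\leq C\int_\R\frac{|P_{\leq K/8}u(x-h)|^2}{1+h^2}\,dh\leq C\int_\R\frac{K^2|P_{\leq K/8}u(x-h)|^2}{1+K^2h^2}\,dh . \]
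Hence $\|\bar fP_Ku\|_{L^2}\leq Cg_K$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Here $C$ denotes constants depending only on $\alpha,\beta$, while $C'$ may also depend on $R,p,M$.
Let $0<\eta<1$.
By Proposition~\ref{prop:Z}, we can choose $\delta_0$ and $N_0\geq16$ so that
\[ (\delta+Z_{RN'})^{1/2}+(N'L)^{-1/2}\leq\eta\qquad\text{if }\delta\leq\delta_0\text{ and }N'\geq N_0/16 . \]
Let $N\geq N_0$, and let $N'$ be dyadic with $N/16\leq N'\leq N$. Note that $Y_{N'}\leq C'Y_N$.
We rescale Lemma~\ref{lem:E} to frequency $N'$, integrate it over $[t_0,t]\subset I$, and apply Proposition~\ref{prop:quad}~(ii) on that interval. This gives
\begin{equation}\label{est:cd}
\sup_Ic_{N'}^2+\int_Id_{N'}^2\,dt\leq Cc_{N/32}(t_0)^2+C\sum_{K\geq RN/64}\frac NKy_K^2+C'\eta Y_N^2 .
\end{equation}

It remains to bound $g_N$, for which we use \eqref{id:g}.
The symbol $F_g$ vanishes for $\xi=\xi'$ and for $|\xi|\leq1/2$, and $e^{-|k|}-1$ is Lipschitz.
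So Proposition~\ref{prop:quad}~(ii) applies to the second term of \eqref{id:g}.
The first term is at most $C\sum_{1/16\leq K\leq1/2}d_K^2$, by the first inequality in \eqref{est:g1} and Lemma~\ref{lem:basic}~(i),~(ii).
After rescaling,
\[ \int_Ig_N^2\,dt\leq C\sum_{N/16\leq N'\leq N/2}\int_Id_{N'}^2\,dt+C'\eta Y_N^2 . \]
We combine this with \eqref{est:cd} and take $\eta$ small to obtain \eqref{est:energy}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Optimality}\label{sec:5}

At large amplitude, \eqref{kdnls} is close to the dispersionless equation
\begin{equation}\label{eq:0}
\partial_tv=\partial_x(V[v]v).
\end{equation}
We shall construct solutions of \eqref{eq:0} which compress a small region by an arbitrarily large factor, and then restore the dispersion.

\subsection{A stability lemma}

For $0\leq\nu\leq1$, $1\leq L\leq\infty$ and a smooth real function $U$, consider
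\begin{equation}\label{eq:nu}
\partial_tv=i\nu\partial_x^2v+\partial_x\big((V[v]+U)v\big)+f\qquad\text{on }\cM_L .
\end{equation}
The next lemma is the usual energy method for KDNLS; cf.\ \cite[Appendix]{KT-gauge}.

\begin{lemma}\label{lem:stab}
Given $T,Q>0$, there are $\epsilon_0,C>0$, independent of $\nu$ and $L$, with the following property.
Let $T'\leq T$ and $v,\tilde v\in C([0,T'];H^\infty)$.
Assume that $v$ solves \eqref{eq:nu} without the term $f$, and that $\tilde v$ solves it without the term $U$.
If $\|\tilde v\|_{L^\infty H^3}\leq Q$ and
\[ \|v(0)-\tilde v(0)\|_{H^3}+\|U\|_{L^\infty W^{4,\infty}}+\|f\|_{L^\infty L^2}\leq\epsilon\leq\epsilon_0, \]
then $\|v-\tilde v\|_{L^\infty L^2}\leq C\epsilon$ and $\|v-\tilde v\|_{L^\infty H^2}\leq C\epsilon^{1/3}$.
\end{lemma}

\begin{proof}
For $j\geq2$, expand $2\,\mathrm{Re}\int\partial_x^j\bar v\,\partial_x^{j+1}(V[v]v)\,dx$ by the Leibniz rule.
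We integrate by parts in the term containing $\partial_x^{j+1}v$.
The term containing $\partial_x^{j+1}V[v]$ equals
\[ \beta\big\|\partial_x^j|v|^2\big\|_{\dot H^{1/2}}^2+\int\partial_x^jV[v]\;\partial_x\big(\partial_x^j|v|^2-2\,\mathrm{Re}(\bar v\partial_x^jv)\big)\,dx, \]
and we drop its non-positive first part.
No remaining factor carries more than $j$ derivatives, so the Gagliardo--Nirenberg inequalities give
\begin{equation}\label{est:Hj}
\frac d{dt}\|v\|_{H^j}^2\leq C_j\big(\|v\|_{H^2}^2+\|U\|_{W^{j+1,\infty}}\big)\|v\|_{H^j}^2 .
\end{equation}
For $w=v-\tilde v$, write
\[ V[v]v-V[\tilde v]\tilde v=\tfrac12(V[v]+V[\tilde v])w+\tfrac12(V[v]-V[\tilde v])(v+\tilde v). \]
Since $\mathrm{Re}(\bar w(v+\tilde v))=|v|^2-|\tilde v|^2$, the term of $\frac d{dt}\|w\|_{L^2}^2$ in which $\partial_x$ falls on $V[v]-V[\tilde v]$ equals $\beta\||v|^2-|\tilde v|^2\|_{\dot H^{1/2}}^2\leq0$. Hence
\begin{equation}\label{est:diff}
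\frac d{dt}\|w\|_{L^2}^2\lesssim\big(\|v\|_{H^2}^2+\|\tilde v\|_{H^2}^2\big)\|w\|_{L^2}^2+\epsilon\big(1+\|v\|_{H^1}\big)\|w\|_{L^2}.
\end{equation}
As long as $\|w\|_{H^2}\leq1$, these inequalities give $\|v\|_{H^3}\leq C$ and $\|w\|_{L^2}\leq C\epsilon$.
Interpolation gives $\|w\|_{H^2}\leq C\epsilon^{1/3}$, and a continuity argument concludes the proof.
\end{proof}

For $U=f=0$, the standard parabolic regularization together with \eqref{est:Hj} and \eqref{est:diff} gives a unique local solution of \eqref{eq:nu} for $H^\infty$ data.
It continues as long as its $H^2$ norm stays bounded.

\subsection{Large compression}

For a smooth solution $v$ of \eqref{eq:0} on $\R$, define the flow $X$ by $\partial_tX=-V[v](t,X)$, $X(0,x)=x$. Then
\begin{equation}\label{eq:flow}
v(t,X(t,x))\,\partial_xX(t,x)=v(0,x).
\end{equation}
Let $\mathcal A$ be the set of solutions $v\in C([0,1];H^\infty(\R))$ of \eqref{eq:0} with $v(0)\in C_0^\infty(\R\setminus\{0\})$, and put $J[v]=1/\partial_xX(1,0)$.

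\begin{lemma}\label{lem:compress}
We have $\sup_{v\in\mathcal A}J[v]=\infty$.
\end{lemma}

\begin{proof}
Fix a non-zero $v^*\in\mathcal A$; small data give such a solution.
Outside the support of $v^*(t)$,
\[ \partial_xV[v^*](t,x)=\frac{|\beta|}\pi\int\frac{|v^*(t,x')|^2}{(x-x')^2}\,dx'>0, \]
and therefore $J[v^*]>1$.
It suffices to show that, for any $v^0\in\mathcal A$, there are $v\in\mathcal A$ with $J[v]$ arbitrarily close to $J[v^0]J[v^*]$.
We do this by inserting a small copy of $v^*$ at the origin.

Let $X^0$ be the flow of $v^0$, and put
\[ V^0=V[v^0],\qquad x_0(t)=X^0(t,0),\qquad\lambda(t)=\frac1{\partial_xX^0(t,0)},\qquad\vartheta(t)=\int_0^t\lambda^3\,dt' . \]
Let $\Theta=\vartheta(1)$.
The function $w^0(\vartheta,y)=\Theta^{-1/2}v^*(\vartheta/\Theta,y)$ solves \eqref{eq:0} on $[0,\Theta]$.
For small $h>0$, let $v$ be the maximal solution of \eqref{eq:0} with data $v^0(0)+h^{1/2}w^0(0,\cdot/h)$.
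By \eqref{eq:flow}, $v=v_1+v_2$, where $v_1$ and $v_2$ are transported from these two summands and have disjoint supports.
Thus $V[v]=V[v_1]+V[v_2]$, and $v_1$ solves \eqref{eq:nu} with $\nu=0$, $f=0$ and $U=V[v_2]$.
Define $w$ by
\[ v_2(t,x)=h^{1/2}\lambda(t)\,w(\vartheta(t),y),\qquad y=\lambda(t)\frac{x-x_0(t)}h . \]
We have $x_0'=-V^0(t,x_0)$ and $\lambda'=\lambda\,\partial_xV^0(t,x_0)$.
A direct computation then gives $\partial_\vartheta w=\partial_y((V[w]+\tilde U)w)$, where
\[ \tilde U=\frac1{h\lambda^2}\Big[V[v_1](t,x)-V^0(t,x_0)-\partial_xV^0(t,x_0)(x-x_0)\Big]. \]
In the variables $(\vartheta,y)$, the flow of $v$ has velocity $-(V[w]+\tilde U)$.

Choose $\eta>0$ with $\mathrm{dist}(x_0(t),\mathrm{supp}\,v^0(t))\geq2\eta$ on $[0,1]$.
Choose $Q$ so that the support of $w^0$, and the trajectory of the origin under its flow, stay in $|y|\leq Q-1$.
Consider an interval $[0,t^*]\subset[0,1]$ on which $v$ exists and
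\begin{itemize}
\item $\mathrm{dist}(x_0,\mathrm{supp}\,v_1)\geq\eta$ and $\|w-w^0\|_{L^2}\leq1$;
\item the support of $w$ and the trajectory of the origin stay in $|y|\leq Q$.
\end{itemize}
Then $\|v_2\|_{L^2}^2=O(h^2)$.
The kernel of $H$ is smooth away from $0$, so $V[v_2]$ and its $x$-derivatives are $O(h^2)$ on $|x-x_0|\geq\eta/2$.
We cut $V[v_2]$ off to this region, which does not change the equation for $v_1$, and apply Lemma~\ref{lem:stab}.
We obtain $\|v_1-v^0\|_{L^2}=O(h^2)$ and $\|v_1-v^0\|_{H^2}=o(1)$ as $h\to0$.

It follows that $V[v_1]-V^0$ and its $x$-derivatives are $O(h^2)$ on $|x-x_0|\leq\eta/2$.
By Taylor's formula, $\tilde U$ and its $y$-derivatives are $O(h)$ on $|y|\leq Q+1$.
After another cut-off, Lemma~\ref{lem:stab} gives $\|w-w^0\|_{H^2}=o(1)$.

Hence the two cut-off velocity fields converge in $W^{1,\infty}$ to those of $v^0$ and $w^0$, and their flows converge in $C^1$, uniformly in $t^*$.
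For small $h$ this strictly improves the conditions listed above, and it keeps $\|v\|_{H^2}$ bounded.
By continuity, $v$ exists and the conditions hold on all of $[0,1]$.
Thus $v\in\mathcal A$, and $J[v]\to\lambda(1)J[v^*]=J[v^0]J[v^*]$ as $h\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $J$ be large.
Take an element of $\mathcal A$ with $\partial_xX(1,0)<1/J$, and add to its initial value a small non-zero bump supported close to the origin.
By Lemma~\ref{lem:stab}, we obtain a solution $v_1+v_2$ of \eqref{eq:0} on $[0,1]$, where $v_1,v_2$ have disjoint compact supports, $v_2\neq0$, and the flow satisfies $\partial_xX(1,\cdot)\leq1/J$ on $\mathrm{supp}\,v_2(0)$.

Let $\Phi(t,\cdot)$ be the inverse of $X(t,\cdot)$.
Since $\Phi$ is constant along the flow and $V[v]$ depends only on $|v|$, the function
\[ \tilde v=v_1e^{in_1\Phi}+v_2e^{in_2\Phi} \]
also solves \eqref{eq:0}.
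For $\varphi\in C_0^\infty(\R)$ and $s>-1/2$, we have
\[ n^{-s}\|\varphi e^{in\Phi}\|_{\dot H^s}\to\|(\partial_x\Phi)^s\varphi\|_{L^2}\qquad(n\to\infty). \]
Indeed, frequencies not comparable to $n$ are negligible by non-stationary phase, and $\phi(D/n)(\varphi e^{in\Phi})-\phi(\partial_x\Phi)\varphi e^{in\Phi}\to0$ in $L^2$ for $\phi\in C_0^\infty$.
Letting $n_1,n_2\to\infty$ with $n_1^s/n_2^s\to0$ and using \eqref{eq:flow}, we get
\[ \frac{\|\tilde v(1)\|_{\dot H^s}^2}{\|\tilde v(0)\|_{\dot H^s}^2}\to\frac{\int(\partial_xX(1,x))^{-2s-1}|v_2(0,x)|^2\,dx}{\|v_2(0)\|_{L^2}^2}\geq J^{2s+1}. \]
We can therefore fix a compactly supported solution $\tilde v$ of \eqref{eq:0} with
\[ \|\tilde v(1)\|_{\dot H^s}>2\varepsilon^{-2}\|\tilde v(0)\|_{\dot H^s}>0. \]

Now let $\nu$ be small and $L<\infty$ be large.
If $\cM=\T$, we regard $\tilde v$ as a function on $\cM_L$; otherwise we keep it on $\R$.
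On bounded sets, the periodic Hilbert kernel $\frac1{2\pi L}\cot\frac x{2L}$ differs from $\frac1{\pi x}$ by $O(L^{-2})$ in $C^1$.
So in both cases $\tilde v$ solves \eqref{eq:nu} with $U=0$ and $\|f\|_{L^\infty L^2}=O(\nu+L^{-2})$.
By Lemma~\ref{lem:stab}, the solution $v$ of \eqref{eq:nu} with $U=f=0$ and $v(0)=\tilde v(0)$ exists on $[0,1]$, and $\|v(1)-\tilde v(1)\|_{L^2}=O(\nu+L^{-2})$.

The function
\[ u(t,x)=(L/\nu)^{1/2}\,v(L^2t/\nu,Lx) \]
solves \eqref{kdnls} on $\cM$ up to the time $T=\nu/L^2$, and
\[ \|u(t)\|_{H^s}^2=\frac{L^{2s}}\nu\int(L^{-2}+\xi^2)^s\,|\hat v(L^2t/\nu,\xi)|^2\,d\xi . \]
Let $\nu\to0$ and $L\to\infty$.
At $t=0$ the integral tends to $\|\tilde v(0)\|_{\dot H^s(\R)}^2$, because $s>-1/2$.
At $t=T$ its lower limit is at least $\|\tilde v(1)\|_{\dot H^s(\R)}^2$, as one sees by restricting $\xi$ to compact intervals not containing $0$.
This proves (ii).
For $s<0$ we choose $\nu=4\varepsilon^{-2}L^{2s}\|\tilde v(0)\|_{\dot H^s(\R)}^2$, which tends to $0$ as $L\to\infty$.
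Then $\|u(0)\|_{H^s}\to\varepsilon/2$ and $\liminf\|u(T)\|_{H^s}>\varepsilon^{-1}$, which proves (i). \qed

\begin{thebibliography}{99}

\bibitem{BL} J.~Bourgain and D.~Li, \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}, arXiv:1307.7090.

\bibitem{CCT} M.~Christ, J.~Colliander and T.~Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{A refined global well-posedness result for Schr\"odinger equations with derivative}, SIAM J. Math. Anal. \textbf{34} (2002), 64--86.

\bibitem{Had} S.~Hadama, \emph{Small-data $L^2$ theory for the intermediate NLS and the Calogero--Moser derivative NLS}, arXiv:2608.01138.

\bibitem{HKV} B.~Harrop-Griffiths, R.~Killip and M.~Vi\c{s}an, \emph{Large-data equicontinuity for the derivative NLS}, arXiv:2106.13333.

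\bibitem{IT} M.~Ifrim and D.~Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, Forum Math. Pi \textbf{11} (2023).

\bibitem{KNV} R.~Killip, M.~Ntekoume and M.~Vi\c{s}an, \emph{On the well-posedness problem for the derivative nonlinear Schr\"odinger equation}, Anal. PDE \textbf{16} (2023), 1245--1270.

\bibitem{KL} N.~Kishimoto and K.~Lee, \emph{Local and global well-posedness for the kinetic derivative NLS on $\R$}, arXiv:2507.20271.

\bibitem{KT22} N.~Kishimoto and Y.~Tsutsumi, \emph{Well-posedness of the Cauchy problem for the kinetic DNLS on $\mathbf T$}, J. Hyperbolic Differ. Equ. \textbf{20} (2023), 27--75.

\bibitem{KT} N.~Kishimoto and Y.~Tsutsumi, \emph{Low regularity a priori estimate for KDNLS via the short-time Fourier restriction method}, Adv. Contin. Discrete Models 2023, Paper No.~10.

\bibitem{KT-gauge} N.~Kishimoto and Y.~Tsutsumi, \emph{Gauge transformation for the kinetic derivative nonlinear Schr\"odinger equation on the torus}, arXiv:2303.17359.

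\bibitem{KT-line} N.~Kishimoto and Y.~Tsutsumi, \emph{Local well-posedness for the kinetic derivative nonlinear Schr\"odinger equation on the real line}, as cited in \cite{KL}.

\bibitem{KS} F.~Klaus and R.~Schippa, \emph{A priori estimates for the derivative nonlinear Schr\"odinger equation}, arXiv:2007.13161.

\bibitem{KoT} H.~Koch and D.~Tataru, \emph{A priori bounds for the 1D cubic NLS in negative Sobolev spaces}, Int. Math. Res. Not. (2007).

\bibitem{OT} T.~Ozawa and Y.~Tsutsumi, \emph{Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations}, Differential Integral Equations \textbf{11} (1998), 201--222.

\bibitem{PV} F.~Planchon and L.~Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 261--290.

\bibitem{R02} D.~Rial, \emph{Weak solutions for the derivative nonlinear Schr\"odinger equation}, Nonlinear Anal. \textbf{49} (2002), 149--158.

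\bibitem{Tao} T.~Tao, \emph{Global regularity of wave maps II. Small energy in two dimensions}, Comm. Math. Phys. \textbf{224} (2001), 443--544.

\end{thebibliography}

\end{document}
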